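\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Positive Braids in a Non-universal Template}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{G} R. Ghrist constructed templates that contain every link.
It was conjectured in \cite[\S 3.2]{GHS} that a template is universal in this
sense as soon as it contains a countable untwisted unlink, that is, infinitely
many untwisted periodic orbits of which any finite number form a trivial link.
We give a counterexample. Our template contains such an unlink and every closed
positive braid, but no other fibred or hyperbolic knot. It also shows that the
knots of a non-universal template can have arbitrarily many prime factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universal Templates}

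A {\em template} is a compact branched surface in $S^3$ with an expanding
semi-flow. Birman and Williams \cite{BW1,BW2} introduced templates to record
the knotting and linking of periodic orbits in hyperbolic flows. A link is
{\em in} a template if it is isotopic to a finite union of periodic orbits.

\begin{defi}
A template is {\em universal} if every link is in it. A periodic orbit is
{\em untwisted} if the strip of template along it is an annulus whose edges
have linking number zero. A {\em countable untwisted unlink} is an infinite set
of untwisted periodic orbits, any finite number of which form a trivial link.
\end{defi}

Birman and Williams expected that no template would be universal, and that the
knots in any one template would have a bounded number of prime factors. Lorenz
knots are prime \cite{W}, but Sullivan found composite knots in the Lorenz-like
templates $L(0,n)$, $n<0$, in \cite{S1}, and disproved the bound in \cite{S2}.
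Ghrist \cite{G} then showed that universal templates exist, these $L(0,n)$
among them. The bound does hold for templates that can be braided with only
positive crossings \cite{S3}. For recent comparisons of the links in positive
Lorenz-like templates see \cite{dPH}.

Every earlier template known to us that violates the bound, or that contains a
countable untwisted unlink, is universal. Ghrist, Holmes and Sullivan
\cite[\S 3.2]{GHS} conjectured that such an unlink characterizes universal
templates. We show that it is not sufficient:
\begin{center}
{\em There is a template containing a countable untwisted unlink and\\
all closed positive braids, but no other fibred or hyperbolic knot.}
\end{center}
As Definition 1 says, we understand an infinite link through its finite
sublinks. One could demand more, namely a single sphere separating each
component from all the others at once. We make no claim about that more
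restrictive hypothesis.

Our use of mirror images has a parallel in \cite{S1}. There a template is cut along orbits
and deformed, trading writhe for twist, until a Lorenz-like piece and its
mirror image appear, joined so that orbits can run through both. We place a
coil and its mirror image in series. Strands that make equally many turns in
the two coils unwind to a positive braid. The remaining strands are caught on
an auxiliary unknot, and we use it to turn their orbits into satellites. As in
\cite{G}, long braids are then assembled one piece at a time.

\subsection{Positive Braids and Satellite Knots}

\begin{defi}
A braid is {\em positive} if all of its crossings are positive. It is a
{\em positive permutation braid} if, in addition, no two strands cross twice.

Let $V$ be a tubular neighborhood of a nontrivial knot $J$. A knot
$K\subset V$ is a {\em null satellite} of $J$ if it is null-homologous in $V$
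but lies in no ball in $V$.
\end{defi}

A positive permutation braid is determined by its permutation \cite{EM}. A knot
that is a closed positive braid is fibred \cite{St}, and has nonzero signature
unless it is trivial \cite{R}.

If $K$ is a null satellite then $\partial V$ is incompressible in the exterior
of $K$, by Schubert's work \cite{Sch,BZ}. It is not boundary parallel, so $K$
is not hyperbolic. Every curve on $\partial V$ has linking number zero with
$K$, so the commutator subgroup of the knot group contains $\mathbb{Z}^2$. For
a fibred knot that subgroup is free. Thus $K$ is not fibred either.

Fix a nontrivial knot $J$. To {\em tie $J$ along} an unknot $O$ is to re-embed
the exterior of $O$, preserving orientation, as a tubular neighborhood of $J$.
Equivalently, we replace a thin neighborhood of $O$ by the exterior of $J$ and
leave the rest of the sphere alone. Say that a link is {\em split from $O$} if
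a sphere separates it from $O$, that is, if it lies in a ball in the exterior
of $O$. Tying has the following effects.
\begin{enumerate}
\item[(i)] A link that is split from $O$ keeps its link type and its framing.
\item[(ii)] A knot that is not split from $O$, and has linking number zero with
$O$, becomes a null satellite of $J$.
\end{enumerate}

\subsection{The Templates $\cS$ and $\cT$}

We use cylindrical coordinates $(\theta,x,z)$, in which $z$ is the height,
$2\pi\theta$ is the angle about the vertical axis, and $x+2$ is the distance
from the axis. Let $Z$ be the axis together with $\infty$, and let $P$ be the
half-plane $\theta=0$. Diagrams are drawn in the $(x,z)$-plane, with $x$ to the
right, $z$ upward and larger $\theta$ in front. We choose the sense of $\theta$
so that a crossing of two descending strands is positive when the strand
moving to the right is in front. Put
\[
Q=[-1,4]\times[-2,2],\qquad U=S^1\times Q,
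\]
and let $E^{\pm}$ be the segments $[0,1]\times\{\pm2\}$ in $P$.

\begin{defi}
The template $\cS$ consists of two coils and two bands. The coils are
\begin{align*}
A&=\{(t,x,1): 0\le t\le1,\ 0\le x\le 3^t\},\\
C&=\{(-t,x,-1): 0\le t\le1,\ 0\le x\le 3^t\},
\end{align*}
with flow lines $x=x_03^t$, $t$ increasing. Each coil starts from a branch line
$0\le x\le1$ in $P$ and comes back to $P$ along $0\le x\le3$. The first third
of this segment is the branch line again, the middle third is a gap, and the
last third is the {\em exit} of the coil.

The bands lie in $P$ and are vertical near the coils. The band $M$ descends
from the exit of $A$ to the branch line of $C$, sending $x$ to $x-2$. The band
$R$ descends from the exit of $C$ to $E^-$, also sending $x$ to $x-2$. It then
runs outside $Q$, around the right side, to $E^+$, and descends to the branch
line of $A$. From $E^-$ to this branch line it preserves $x$.
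\end{defi}

The corners are to be rounded, so that each band joins its branch line
tangentially from above. The coil $C$ is a mirror image of $A$. Inside $U$ the
framing that $\cS$ gives to an orbit is the field $\partial/\partial x$.

\begin{defi}
A {\em passage} is an orbit segment in $U$ from $E^+$ to $E^-$. It has
{\em type} $(m,n)$ if it makes $m$ turns in $A$ and $n$ turns in $C$. It is
{\em balanced} if $m=n$.
\end{defi}

A point $x$ on a branch line reaches the exit after $n$ turns exactly when it
lies in
\[
I_n=[\,2\cdot3^{-n},\,3^{1-n}\,].
\]
These intervals are disjoint, and move to the left as $n$ grows. The passages
of type $(n,n)$ begin in an interval $W_n\subset I_n$, and carry it onto $E^-$
by an increasing affine map.

Let $\delta$ be the arc in $\{0\}\times\partial Q$ that starts at the right end
of $E^+$, runs along $E^+$, goes down the {\em left} side of $Q$, and runs
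along $E^-$ to its right end. Let $D$ be a thin disk neighborhood of $\delta$
in the torus $\partial U$. Put
\[
O=\partial D,\qquad F=\partial U-\operatorname{int}D,\qquad
\Delta=\{\tfrac12\}\times Q .
\]
Then $O$ is an unknot, and $F$ is a Seifert surface for $O$ that misses $\cS$.

Our example is made from two copies of $\cS$, called {\em outer} and
{\em inner}. Objects belonging to the inner copy carry primes. The part of $R'$
outside $U'$, together with the strip $[0,1]\times[-2,2]$ in $P'$, is a flat
annulus $Y'$. Delete from the inner copy's $3$-sphere a small ball about a
cross-section of $R'$, away from $U'$. What remains is a ball $B$, in which
$B\cap Y'$ is a standard band.

\begin{defi}
Identify $B$ with a thin ball about a cross-section of the outer coil $A$,
inside $U$ and away from $P$. Do this preserving orientation, so that
$B\cap Y'$ is matched with $B\cap A$, respecting the direction of travel and
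the left to right order, and affinely on the two ends. Replace $B\cap A$ by
$B\cap\cS'$. This gives a template in a $3$-sphere $\Sigma_0$.

Tie $J$ along $O$ to obtain a $3$-sphere $\Sigma_1$. It still contains $B$ and
the unknot $O'\subset B$. Tie $J$ along $O'$ to obtain a $3$-sphere $\Sigma_2$.
The resulting template in $\Sigma_2$ is $\cT$.
\end{defi}

Thus $\cT$ is orientable and has four branch lines. Every turn of the outer
coil $A$ includes one inner passage.

\section{Knots in $\cS$}

\begin{thm} \label{thm_sort}
Any finite set of disjoint balanced passages can be isotoped in $U$, with ends
fixed, to a positive permutation braid lying close to $\{0\}\times Q$. The
framing goes over to the blackboard framing.
\end{thm}

After this isotopy the strands miss $\Delta$. Compressing $F$ along $\Delta$
then gives a disk bounded by $O$ that misses them. So a link made up of
balanced passages and arcs outside $U$ is split from $O$.

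\begin{proof}
Number the passages from left to right along $E^+$. Say that passage $i$ has
type $(n_i,n_i)$, enters $A$ at $x=a_i$ and leaves it at $\bar a_i$, and enters
$C$ at $c_i$ and leaves it at $\bar c_i$. Then
\[
\bar a_i=3^{n_i}a_i,\qquad c_i=\bar a_i-2,\qquad \bar c_i=3^{n_i}c_i,
\]
and both $a_i$ and $c_i$ lie in $I_{n_i}$. If $i<j$, then either $n_i=n_j$, or
$I_{n_i}$ is to the left of $I_{n_j}$. In both cases $c_i<c_j$, and hence
$\bar a_i<\bar a_j$.

The spirals that the passages trace in a coil are disjoint subsets of a
horizontal plane, and they are entered and left vertically. So we may raise
both spirals of passage $i$ by $i\epsilon$, for a small $\epsilon>0$, adjusting
the vertical segments at their ends.

Now project to $Q$ by forgetting $\theta$. Each passage becomes an embedded
arc, and each spiral becomes a horizontal segment traversed from left to right.
Let $i<j$. At either coil, passage $j$ arrives to the right of passage $i$, and
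its horizontal segment is the higher of the two. So the only possible crossing
is between the horizontal segment of $i$ and the vertical segment by which $j$
leaves. It occurs exactly when $j$ leaves to the left of $i$. This never
happens at $A$. It happens at $C$ when $\bar c_j<\bar c_i$, that is, when the
two passages reach $E^-$ in reversed order.

Regard $\theta$ as a real-valued function along each passage, starting at $0$.
It rises to $n_i$ in $A$ and falls back to $0$ in $C$. At a crossing, passage
$j$ has $\theta=0$, while passage $i$ has
\[
\theta=\log_3(\bar c_i/\bar c_j).
\]
This is strictly between $0$ and $1$, because $\bar c_i,\bar c_j\in[2,3]$.
Multiply $\theta$ by a parameter that decreases from $1$ to a small positive
number. The ends and the projection do not move, and at a crossing the two
values of $\theta$ never differ by an integer. So this is an isotopy. No strand
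is ever tangent to $\partial/\partial x$, so this field continues to give the
framing.

Finally tilt the horizontal segments slightly downward. We obtain a braid with
blackboard framing. Two strands cross at most once, and the one moving to the
right is in front.
\end{proof}

To treat unbalanced passages we look at the complement of $F$. Let $U^*$ be the
solid torus complementary to $U$. Cutting $S^3$ along $F$ gives the genus two
handlebody $H=U\cup_D U^*$, whose interior is $S^3-F$. Its fundamental group is
free on generators $u$ of $\pi_1(U)$ and $y$ of $\pi_1(U^*)$.

A passage of type $(m,n)$, closed up in $D$, represents $u^{m-n}$. An arc of
$R$ from $E^-$ to $E^+$, closed up along $\delta$, is a loop in $P$ surrounding
the interior of $Q$. It links the core of $U$ once, and we take it for $y$.
Hence an orbit whose successive passages have types $(m_1,n_1),\dots,(m_k,n_k)$
represents
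\begin{equation} \label{word}
u^{e_1}y\,u^{e_2}y\cdots u^{e_k}y,\qquad e_i=m_i-n_i .
\end{equation}

\begin{thm} \label{thm_catch}
Let $K\subset S^3-F$ be any knot representing the conjugacy class of
$u^{e_1}y\cdots u^{e_k}y$, where $k\geq1$. If $K$ is split from $O$, then every
$e_i$ is zero and $K$ is split from $\partial\Delta$.
\end{thm}

\begin{proof}
Among spheres that separate $K$ from $O$ and are transverse to $F$, choose one,
$\Omega$, that meets $F$ in the fewest circles. None of these circles bounds a
disk in $F$. Otherwise surgery along an innermost such disk would give two
spheres, one of which separates $K$ from $O$ with fewer circles. There is at
least one circle, since $K$ is homologically nontrivial in $H$ and so lies in
no ball in $H$. An innermost disk $G$ of $\Omega$ is therefore a properly
embedded disk in $H$ that misses $K$. Its boundary is essential in one of the
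two copies of $F$ that make up $\partial H$.

An essential simple closed curve in the punctured torus $F$ is either parallel
to $O$ or nonseparating. In the second case it is determined by its slope. As
$\partial G$ is null-homologous in $H$, that slope must be the meridian of the
solid torus on whose side $\partial G$ lies. So $\partial G$ is isotopic to the
boundary of $D$, of $\Delta$, or of a meridian disk $\Delta^*$ of $U^*$
disjoint from $D$. Since $H$ is irreducible, $G$ is isotopic to that disk. Thus
$K$ is isotopic in $S^3-F$ to a knot $K_1$ that misses $D$, $\Delta$ or
$\Delta^*$.

The algebraic intersection number of $K_1$ with $\Delta^*$ is $\pm k\neq0$. So
$K_1$ cannot miss $\Delta^*$, and if it misses $D$ then it lies in $U^*$. In
every case $K_1$ misses $\Delta$. It follows that our word is conjugate to a
power of $y$. The word is cyclically reduced once the factors $u^0$ are
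dropped, so every $e_i$ is zero. Also $K_1$ is split from $\partial\Delta$, and
the isotopy from $K$ to $K_1$ avoids $\partial\Delta\subset F$.
\end{proof}

\section{Knots in $\cT$}

Let $L$ be a link of periodic orbits of $\cT$. Suppose that every component
makes an inner passage, and that all the inner passages are balanced. Apply
Theorem~\ref{thm_sort} inside $B$. It shows that $L$ is split from $O'$ in
$\Sigma_1$. It also isotopes $L$, within $B$, to a link $L^*$ that follows the
outer template $\cS$ outside $B$, and runs along $A$ as a positive permutation
braid inside $B$. We call $L^*$ the {\em straightening} of $L$. By (i),
\begin{center}
{\em $L$ in $\Sigma_2$ has the same framed link type as $L^*$ in $\Sigma_1$.}
\end{center}
If $L^*$ is split from $O$ in $\Sigma_0$, then this is also its framed link
type in $\Sigma_0$.

\begin{thm} \label{thm_all}
The template $\cT$ contains a countable untwisted unlink, and it contains every
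closed positive braid.
\end{thm}

\begin{proof}
Each interval $W_n'$ is carried onto the full width of $A$. So for each turn of
$A$ we may prescribe the interval $W_n'$ that is used, and whether the orbit
then stays in $A$ or takes the exit. We may also prescribe the number of turns
in $C$. The maps involved are increasing and expanding, so each periodic
prescription is followed by exactly one periodic orbit.

Let $\kappa_n$ be the orbit that always uses $W_n'$ and never takes the exit of
$A$. It closes up after one turn of $A$. Any finite number of the $\kappa_n$
leave $B$ in the order in which they enter it. Their straightening therefore
consists of concentric circles in the flat coil $A$, framed by $A$. This is a
trivial link with zero twists. It misses $D$, so it is split from $O$. Thus the
$\kappa_n$ form a countable untwisted unlink.

Now let $\beta$ be a positive braid on $r$ strands. Write
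$\beta=\beta_1\cdots\beta_q$, where $q\geq1$ and $\beta_j$ is a positive
permutation braid with permutation $\pi_j$. Choose $rq$ of the intervals
$W_n'$. Label them $W(j,p)$, for $1\le j\le q$ and $1\le p\le r$, in
lexicographic order from left to right. Prescribe orbits by the following
rules.
\begin{itemize}
\item After using $W(j,p)$ with $j<q$, stay in $A$ and use $W(j+1,\pi_j(p))$.
\item After using $W(q,p)$, take the exit of $A$, make $q$ turns in $C$, return
along $R$, and use $W(1,\pi_q(p))$.
\end{itemize}
These rules permute the labels. They define a link $L$ with exactly one strand
through each $W(j,p)$.

The strands enter $B$ in the lexicographic order of $(j,p)$. Those with $j<q$
go from $B$ to their next intervals by a single increasing map. Those with
$j=q$ do so by another increasing map. They leave $B$ to the right of all the
others, since they are bound for the exit. Hence the strands leave $B$ in the
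lexicographic order of $(j,\pi_j(p))$. So inside $B$ the straightening $L^*$
consists of $\beta_1,\dots,\beta_q$ placed side by side.

The strands of $L^*$ travel in blocks of $r$ adjacent strands. We have just
seen this in $A$. It holds in $C$ because the strands with $n$ turns still to
make are those crossing $I_n$. Therefore $L^*$ runs along a narrow annulus in
$\cS$, and along this annulus it is the closure of $\beta_1\cdots\beta_q$.

The core of the annulus goes $q$ times around $A$, then $q$ times around $C$,
and then along $R$. Its successive crossings of each branch line move from left
to right. The same is true of the periodic orbit $\gamma$ of $\cS$ that has a
single passage, of type $(q,q)$. Sliding along cross-sections, we can isotope
the annulus in $\cS$ to a strip along $\gamma$. By Theorem~\ref{thm_sort},
$\gamma$ is an untwisted unknot split from $O$. So $L^*$ is split from $O$ and
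is the closure of $\beta$. Hence $L$ is the closure of $\beta$ as well.
\end{proof}

\begin{thm} \label{thm_only}
Every knot in $\cT$ is either a closed positive braid or a null satellite
of $J$.
\end{thm}

\begin{proof}
Let $K$ be a periodic orbit that is not a null satellite of $J$. The only
orbits with no inner passage are the circles $x=0$ in $A'$, $C'$ and $C$. They
are unknots and miss $D$ and $D'$. So assume that $K$ makes an inner passage.

{\em Step 1: the inner passages.} We work in $\Sigma_1$. The complement of $B$
there is a ball, so $F'$ sits in $\Sigma_1$ just as $F$ sits in $S^3$. For the
same reason the arcs of $K$ outside $B$ are homotopic to arcs of the deleted
piece of $R'$. Thus $K$ represents a word of the form (\ref{word}) in the
complement of $F'$, with exponents given by its inner passages. Since $K$
misses $F'$, it has linking number zero with $O'$. By (ii), $K$ is split from
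$O'$. By Theorem~\ref{thm_catch} all of its inner passages are balanced. So $K$
has a straightening $K^*$.

{\em Step 2: the outer passages.} We now work in $\Sigma_0$. The knot $K^*$
misses $F$, so by (ii) it is split from $O$. Hence it has the same knot type as
$K$. If $K^*$ never takes the exit of $A$, then it is a closed positive braid
running around the flat coil $A$, and we are done.

Otherwise $K^*$ represents a word of the form (\ref{word}), with exponents
given by the numbers of turns in the outer coils. By Theorem~\ref{thm_catch},
each outer passage makes equally many turns in $A$ and $C$, and $K^*$ is split
from $\partial\Delta$. The curves $\partial\Delta$ and $Z$ cobound an annulus
at $\theta=\frac12$, outside $U$. This annulus misses $K^*$, because the part
of $K^*$ outside $U$ lies in $P$. So $K^*$ is split from $Z$.

{\em Step 3: lifting.} It follows that $K^*$ lies in a ball in $\Sigma_0-Z$.
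This ball lifts to the universal cover, which is a copy of $\mathbb{R}^3$ with
$\theta$ real. So $K^*$ has the same knot type as its lift. Since the outer
passages are balanced, we can choose the lift so that all of its arcs in $R$
lie in the plane $\theta=0$.

A passage of type $(n,n)$ now runs out along the level $z=1$ to $\theta=n$,
goes down a copy of $M$, and comes back along the level $z=-1$. Seen from the
$x$ direction, the passages lie on a ladder with two rails, and with rungs at
$\theta=1,\dots,q$. Here $q$ is the largest $n$ that occurs. Multiply $z$ by
$1-\theta/2q$ for $0\le\theta\le q$. Both rails now slope downward in the
direction of travel. So the passages form a braid, and $R$ closes it in the
usual way. We will arrange for all of its crossings to be positive.

Strands on the same rail or the same rung do not cross, except in the copies of
$B$. There they form positive braids, which we flatten against the upper rail.
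The strands on rung $j$ can be moved freely in the plane $\theta=j$, between
the rails. They leave the upper rail with $x\geq2$, while the strands that
continue along the rail have $x\le1$. Let them move at once to the right, into
the lane
\[
3+q-j<x<4+q-j,
\]
and descend in this lane. Let them move back to the left only just before they
reach the lower rail.

The rails have $x\le3$. A rung with smaller $j$ starts higher, ends lower, and
uses a lane farther to the right. So the strands on rung $j$ make no crossings
until their final move to the left. During that move they cross only strands on
the lower rail that have $\theta>j$. Those strands are in front and are moving
to the right, so the crossings are positive. Thus $K$ is a closed positive
braid.
\end{proof}

{\sc Theorems} \ref{thm_all} and \ref{thm_only} together determine which fibred
knots and which hyperbolic knots are in $\cT$.

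\begin{thm} \label{thm_main}
A knot that is fibred or hyperbolic is in $\cT$ if and only if it is a closed
positive braid. In particular $\cT$ does not contain the figure-eight knot, and
is not universal. Nevertheless $\cT$ contains a countable untwisted unlink, and
knots with any number of prime factors.
\end{thm}

\begin{proof}
Null satellites are neither fibred nor hyperbolic, so the first statement
follows from Theorems \ref{thm_all} and \ref{thm_only}. The figure-eight knot
is fibred and nontrivial and has signature zero, so it is not a closed positive
braid. Theorem~\ref{thm_all} supplies the unlink. It also supplies the closure
of $\sigma_1^3\sigma_2^3\cdots\sigma_n^3$, which is a connected sum of $n$
trefoils.
\end{proof}

By the bound in \cite{S3}, no positive template contains all closed positive
braids. Theorem~\ref{thm_main} shows that a template can contain them all
without gaining a single other fibred or hyperbolic knot.

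The sufficient conditions for universality in \cite[Corollary 3.2.17]{GHS} and
\cite[Theorem 2.4]{GK} start from a few separable unknots that are neighbors on
a branch line. Our example shows that one must also watch how the strips
joining such unknots are embedded. For $n<m$, the orbits $\kappa_n$ and
$\kappa_m$ each cross the interval $I_n'$ of the branch line of $A'$ once, so
they are neighbors there. The orbit that follows them alternately, changing
over at that place, has inner passages of types $(n,m)$ and $(m,n)$. By Step 1
above it is a null satellite of $J$.

\end{document}
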